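\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\bB}{b\mathcal{B}(\mathcal{K})}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{A Short Proof of the Weak* Stochastic Fubini Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stochastic Fubini theorems of Choulli and Schweizer allow a family of integrands to be mixed with a predictable kernel instead of a fixed measure. Their proof goes through an approximation theory for measure-valued integrands. We give a direct proof which needs only the ordinary stochastic integral, its basic $L^2$-inequality, and a linear choice of versions. It yields both theorems at once, for a general multidimensional semimartingale and under the original assumptions. It also extends them from test functions of Baire class 1 to all bounded Borel functions, and from closed sets to all Borel sets.
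\end{abstract}

\noindent{\bf MSC 2020 Classification Numbers:} 60H05, 28B05, 60G48

\section{Introduction}

Let $S$ be a semimartingale and $(\psi^z)$ a family of integrands whose parameter $z$ runs through a space $\K$. For a fixed measure $\eta$ on $\K$ and under suitable integrability, one has
\begin{equation}\label{classic}
\int_0^t\Big(\int_\K\psi_r^z\,\eta(dz)\Big)dS_r=\int_\K\Big(\int_0^t\psi^z_r\,dS_r\Big)\eta(dz);
\end{equation}
see Theorem IV.65 of Protter (2005). If a predictable kernel $\rho_r(\omega,dz)$ takes the place of $\eta$, the right-hand side loses its meaning, because the kernel cannot be pulled out of the $dS$-integral. Motivated by Volterra processes, Choulli/Schweizer (2024), cited below as [CS], therefore merge $\psi$ and $\rho$ into one measure-valued integrand $\varphi_r(dz)=\psi^z_r\rho_r(dz)$. For compact metric $\K$, their main result (Theorems 4.3 and 4.4 there) provides a process $\varphi\bullet S=\int\varphi\,dS$ whose values are linear functionals and which satisfies
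\begin{equation}\label{new}
\int_\K g(z)\Big(\int_0^t\varphi_r\,dS_r\Big)(dz)=\int_0^t\Big(\int_\K g(z)\,\varphi_r(dz)\Big)dS_r,
\end{equation}
first for continuous $g$ and then for bounded $g$ of Baire class 1.

The proof in [CS] is modelled on Bj\"ork/Di Masi/Kabanov/Runggaldier (1997) and starts from elementary integrands. It uses two families of seminorms, a density theorem based on weak* compactness, a uniform bound for the approximating sequence, and a completeness result for the integral processes. One must then pass to the limit in \eqref{new}, remove the dependence on auxiliary choices, and paste local solutions together. A further limit argument deals with discontinuous $g$.

We replace all this by three short steps. First, the right-hand side of \eqref{new} is an ordinary stochastic integral for every bounded Borel function $g$, and one estimate controls its dependence on $g$. Second, it is linear in $g$ only up to null sets, but a Hamel basis lets us select versions which are linear in $g$ for every $(\omega,t)$. This defines $\varphi\bullet S$, and evaluating it at indicators gives a finitely additive set function. Third, the same estimate shows that the Lebesgue sums of $g$ against this set function converge almost surely to the right-hand side of \eqref{new}. So the left-hand side is an integral over $\K$ which is computed path by path, and \eqref{new} holds.

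The first two ideas are not new. Defining a vector-valued integral one test function at a time is the principle of cylindrical integration; see Riedle (2008). The work closest to our first step is Assefa/Harms (2022), whose Theorem 2.7 formulates this principle for an abstract integral. Fonseca-Mora (2025) applies it to semimartingales in duals of nuclear spaces. There a regularisation theorem gives versions with values in the topological dual, which in our setting need not exist. The Hamel basis argument is a classic device for random linear functionals; see Dudley (1969) for that theory. Our localisation and dominated convergence arguments are standard and also occur in Section 4 of [CS]. An earlier note on a weak* stochastic Fubini theorem is Hille (2014); we have not been able to compare its proof with ours. Our contribution is to show that the above ideas, together with the third step, give the full result of [CS]. No result from any of these papers enters the proof.

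Section 2 describes the setting, and Sections 3 and 4 contain the complete proof. The last two sections are complements. Section 5 recovers the approximation by elementary integrals, and Section 6 shows by an example that the conclusions cannot be strengthened to pathwise continuity.

\section{Preliminaries}

The setting is that of [CS]. We recall only what is needed.

\subsection{Notations}

We work on a probability space $(\Omega,\mathcal F,P)$ whose filtration $(\mathcal F_t)_{t\ge0}$ satisfies the usual conditions, and write $\mathcal P$ for the predictable $\sigma$-field on $\bar\Omega:=\Omega\times(0,\infty)$. Let $\cR$ be the vector space of real-valued adapted processes all of whose paths are RCLL, \emph{without} any identification. Its quotient by indistinguishability is $\cR^0$, which carries the metrisable topology of uniform convergence on compacts in probability (ucp).

\subsection{Semimartingales and stochastic integrals}

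Fix an $\mathbb R^d$-valued semimartingale $S$. A \emph{simple} process is a finite sum of terms $hI_{A\times(u,v]}$ with $h\in\mathbb R^d$, $0\le u<v<\infty$ and $A\in\mathcal F_u$. A nonnegative increasing $V\in\cR$ is a \emph{control process} for $S$ if
\begin{equation}\label{control}
E\Big[\sup_{t<\tau}|H\cdot S_t|^2\Big]\le\|H\|_\tau^2:=E\Big[V_{\tau-}\int_{(0,\tau)}|H_r|^2\,dV_r\Big]
\end{equation}
for all simple $H$ and all stopping times $\tau$. Here $V_{0-}:=0$ and $\sup\emptyset:=0$. Note that $\|\cdot\|_\tau$ is the $L^2$-norm for a measure on $\mathcal P$.

From stochastic calculus, we use only the following basic facts; see M\'etivier (1982), Theorem 23.14 and Sections 24.1 and 26.1. Every semimartingale has a control process $V$. For each $\mathbb R^d$-valued predictable $H$ such that $\int|H|^2dV$ is finite-valued, the stochastic integral $H\cdot S\in\cR^0$ is defined. It is a semimartingale, is linear in $H$, does not depend on $V$, and satisfies \eqref{control} whenever $V_{\tau-}\in L^2$.

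\subsection{Measure-valued processes}

Let $\K$ be a compact metric space. We write $\bB$ for the bounded Borel functions and $C(\K)$ for the continuous functions on $\K$, both with the sup-norm. We say that $g_n\to g$ \emph{boundedly} if $g_n\to g$ pointwise and $\sup_n\|g_n\|_\infty<\infty$. As the algebra $C(\K)$ generates the Borel $\sigma$-field $\mathcal B(\K)$, the monotone class theorem gives:
\begin{itemize}
\item[(MC)] A linear subspace of $\bB$ which contains $C(\K)$ and is closed under bounded convergence equals $\bB$.
\end{itemize}

Let $\mathbb M$ be the space of finite signed Borel measures on $\K$, with the variation norm $\|\cdot\|_{\rm var}$. For $m\in\mathbb M^d$, put $m(g):=\int_\K g\,dm\in\mathbb R^d$. An $\mathbb M^d$-valued process $\varphi$ is \emph{weak* predictable} if $\varphi(f)$ is predictable for all $f\in C(\K)$. The process
$$
a^\varphi:=\Big(\sum_{i=1}^d\|\varphi^i\|_{\rm var}^2\Big)^{1/2}
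$$
is then predictable, since $\|\varphi^i\|_{\rm var}$ is the supremum of $\varphi^i(f)$ over a countable dense subset of the unit ball of $C(\K)$. The class of integrands is the one from Definition 4.1 of [CS].

\begin{definition}
A weak* predictable $\mathbb M^d$-valued process $\varphi$ belongs to $\Phi$ if $\int(a^\varphi)^2dV$ is finite-valued for some control process $V$ for $S$.
\end{definition}

A \emph{weak* process} on a linear space $\mathcal G\subseteq\bB$ is a family $N$ of linear functionals $N_t(\omega):\mathcal G\to\mathbb R$, one for each $\omega$ and $t\ge0$, such that $N(g)\in\cR$ for all $g\in\mathcal G$. As in [CS], these functionals need not be continuous.

If $\mathcal G=\bB$, then $D\mapsto N_t(D):=N_t(I_D)$ is for each $(\omega,t)$ a \emph{charge}, by which we mean a real-valued, finitely additive, possibly unbounded function on $\mathcal B(\K)$. We define the integral of $g\in\bB$ with respect to a charge $\nu$ by Lebesgue sums,
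\begin{equation}\label{lebesgue}
\int_\K g(z)\,\nu(dz):=\lim_{n\to\infty}\sum_{k\in\mathbb Z}k2^{-n}\,\nu\big(\{k\le2^ng<k+1\}\big),
\end{equation}
provided that the limit exists. Each sum has only finitely many nonzero terms. For $\nu\in\mathbb M$, this is the usual integral, and for $g=I_D$, it equals $\nu(D)$.

\section{Stochastic integrals}

Two lemmas suffice to construct $\varphi\bullet S$. The first contains the only estimate we need.

\begin{lemma}\label{estimate}
Let $\varphi\in\Phi$, with a corresponding control process $V$.\\
1) For every $g\in\bB$, the process $\varphi(g)$ is predictable and $\varphi(g)\cdot S$ is defined.\\
2) There are stopping times $\tau_M\nearrow\infty$ with $\tau_M\le M$, $V_{\tau_M-}\le M$ and
\begin{equation}\label{key}
E\Big[\sup_{t<\tau_M}|\varphi(g)\cdot S_t|^2\Big]\le\|\varphi(g)\|_{\tau_M}^2\le M^2\|g\|_\infty^2\qquad\text{for all }g\in\bB.
\end{equation}
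3) If $g_n\to g$ boundedly, then $\varphi(g_n)\cdot S\to\varphi(g)\cdot S$ in ucp.
\end{lemma}

\begin{proof}
1) If $g_n\to g$ boundedly, dominated convergence on $\K$ gives $\varphi(g_n)\to\varphi(g)$ at every point of $\bar\Omega$. So (MC) applies to the space of those $g$ for which $\varphi(g)$ is predictable. The integral is defined because
\begin{equation}\label{dom}
|\varphi(g)|\le\|g\|_\infty\,a^\varphi.
\end{equation}
2) The process $B:=V+\int(a^\varphi)^2dV$ is adapted, increasing, right-continuous and finite-valued. Hence the stopping times $\tau_M:=M\wedge\inf\{t\ge0:B_t\ge M\}$ increase to $\infty$. Both $V_{\tau_M-}$ and $\int_{(0,\tau_M)}(a^\varphi)^2dV$ are at most $M$, so that $\|a^\varphi\|_{\tau_M}\le M$. Now \eqref{key} follows from \eqref{control} and \eqref{dom}.\\
3) The processes $\varphi(g_n-g)$ tend to $0$ pointwise and are dominated by a constant multiple of $a^\varphi$. Thus $\|\varphi(g_n-g)\|_{\tau_M}\to0$ for each $M$. By \eqref{key}, we have for $T,\varepsilon>0$ that
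$$
P\Big[\sup_{t\le T}|\varphi(g_n-g)\cdot S_t|>\varepsilon\Big]\le\varepsilon^{-2}\|\varphi(g_n-g)\|_{\tau_M}^2+P[\tau_M\le T].
$$
Let first $n\to\infty$ and then $M\to\infty$.
\end{proof}

The map $g\mapsto\varphi(g)\cdot S$ is linear, but its values are equivalence classes. To obtain a linear functional for each single $(\omega,t)$, we must choose their representatives consistently.

\begin{lemma}\label{selection}
There is a linear map $\Lambda:\cR^0\to\cR$ which sends each class to one of its representatives.
\end{lemma}

\begin{proof}
Take a Hamel basis of $\cR^0$, choose a representative of each basis element, and extend linearly. A finite linear combination of representatives represents the same linear combination of their classes.
\end{proof}

\begin{definition}\label{integral}
Fix $\Lambda$ as in Lemma \ref{selection}. For $\varphi\in\Phi$, we define $\varphi\bullet S=\int\varphi\,dS$ by
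$$
(\varphi\bullet S)(g):=\Lambda\big(\varphi(g)\cdot S\big)\in\cR\qquad\text{for }g\in\bB.
$$
\end{definition}

\section{The two stochastic Fubini theorems}

We can now prove the regular and the general weak* Fubini theorem together.

\begin{theorem}\label{main}
Let $S$ be an $\mathbb R^d$-valued semimartingale and $\varphi\in\Phi$. Then $\varphi\bullet S$ is a weak* process on $\bB$ with the following properties.\\
1) For every $g\in\bB$, the process $(\varphi\bullet S)(g)$ is a semimartingale and
\begin{equation}\label{fubini}
(\varphi\bullet S)(g)=\varphi(g)\cdot S\qquad\text{up to indistinguishability.}
\end{equation}
2) If $g_n\to g$ boundedly, then $(\varphi\bullet S)(g_n)\to(\varphi\bullet S)(g)$ in ucp. In particular, $\varphi\bullet S$ is a continuous linear map from $\bB$, and hence from $C(\K)$, to $\cR^0$.\\
3) For every $g\in\bB$, we have $P$-a.s.\ for all $t\ge0$ that
\begin{equation}\label{fubiniint}
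\int_\K g(z)\Big(\int_0^t\varphi_r\,dS_r\Big)(dz)=\int_0^t\Big(\int_\K g(z)\,\varphi_r(dz)\Big)dS_r,
\end{equation}
where the left-hand side exists pathwise in the sense of \eqref{lebesgue}. In particular, $(\varphi\bullet S)(D)=\varphi(D)\cdot S$ for every $D\in\mathcal B(\K)$.\\
4) On $C(\K)$, the process $\varphi\bullet S$ is uniquely determined by \eqref{fubini}. On $\bB$, it is uniquely determined by its restriction to $C(\K)$ and property 2). Uniqueness is meant up to indistinguishability for each test function.
\end{theorem}

\begin{proof}
Write $N:=\varphi\bullet S$. The map $g\mapsto N(g)\in\cR$ is a composition of linear maps. As there is no identification in $\cR$, each $N_t(\omega)$ is a linear functional, and so $N$ is a weak* process.\\
1) This holds because $\Lambda$ selects representatives.\\
2) This follows from \eqref{fubini} and Lemma \ref{estimate}, 3).\\
3) The function $g_n:=2^{-n}\lfloor2^ng\rfloor$ takes finitely many values. By linearity, the $n$-th sum in \eqref{lebesgue} for $\nu=N_t(\omega)$ is therefore $N_t(g_n)(\omega)$. Since $\|g_n-g\|_\infty\le2^{-n}$, we get from \eqref{key} that
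$$
E\Big[\sum_{n=1}^\infty\sup_{t<\tau_M}|N_t(g_n)-\varphi(g)\cdot S_t|^2\Big]\le M^2\sum_{n=1}^\infty4^{-n}<\infty.
$$
So outside one null set, these suprema tend to $0$ for all $M$. As $\tau_M\nearrow\infty$, the Lebesgue sums converge there to $\varphi(g)\cdot S_t$, locally uniformly in $t$. This is \eqref{fubiniint}.\\
4) The first assertion is clear. Let $N'$ be another weak* process on $\bB$ which has property 2) and agrees with $N$ on $C(\K)$. Because ucp-limits are unique, (MC) applies to the space of all $g$ with $N'(g)=N(g)$ in $\cR^0$.
\end{proof}

\begin{remark}
1) For continuous test functions, Theorem \ref{main} gives Theorem 4.3 of [CS]; the prelocal square-integrability stated there is \eqref{key}. For bounded $g$ of Baire class 1 and closed $D$, parts 1) and 3) give Theorem 4.4 of [CS], for the same process.\\
2) A discontinuous linear functional on $C(\K)$ does not by itself determine a charge. A statement about discontinuous test functions must therefore specify an extension. Part 4) shows that ours is the only one which respects bounded convergence.
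\end{remark}

\section{Connections to the original construction}

By uniqueness, our integral agrees on $C(\K)$ with the one in [CS]. Although this is not needed for Theorem \ref{main}, we now show directly that it is a limit of elementary integrals. Call an integrand \emph{elementary} if it is a finite sum of terms $mI_{A\times(u,v]}$ with $m\in\mathbb M^d$ and $A\in\mathcal F_u$. Its \emph{elementary integral} is the corresponding sum of the $\mathbb M$-valued processes $I_A(S_{v\wedge t}-S_{u\wedge t})^\top m$, $t\ge0$.

\begin{proposition}
For $\varphi\in\Phi$ and $(\tau_M)$ as in Lemma \ref{estimate}, there are elementary integrands $\varphi^n$ whose elementary integrals $N^n$ satisfy, for all $f\in C(\K)$ and all $M$,
$$
E\Big[\sup_{t<\tau_M}|N^n_t(f)-(\varphi\bullet S_t)(f)|^2\Big]\le\|\varphi^n(f)-\varphi(f)\|^2_{\tau_M}\longrightarrow0\qquad\text{as }n\to\infty.
$$
\end{proposition}

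\begin{proof}
Given $n$, partition $\K$ into finitely many nonempty Borel sets $D_j$ of diameter at most $1/n$, and pick $z_j\in D_j$. The measure behind $\|\cdot\|_{\tau_n}$ is finite, and the sets $A\times(u,v]$ form a semiring which generates $\mathcal P$. So there are simple processes $H^j$ with $\sum_j\|H^j-\varphi(D_j)\|_{\tau_n}\le1/n$. Put $\varphi^n:=\sum_jH^j\delta_{z_j}$.

For $f\in C(\K)$, the functions $f_n:=\sum_jf(z_j)I_{D_j}$ converge uniformly to $f$, and
$$
\varphi^n(f)-\varphi(f)=\sum_jf(z_j)\big(H^j-\varphi(D_j)\big)+\varphi(f_n-f).
$$
For $n\ge M$, we have $\|\cdot\|_{\tau_M}\le\|\cdot\|_{\tau_n}$, and so \eqref{key} gives
$$
\|\varphi^n(f)-\varphi(f)\|_{\tau_M}\le\|f\|_\infty/n+M\|f_n-f\|_\infty\longrightarrow0.
$$
As $N^n(f)=\varphi^n(f)\cdot S$, the asserted inequality is \eqref{control}.
\end{proof}

The application to Volterra processes in [CS] assumes that the integral is measure-valued. In that case, the Fubini property also holds with ordinary Lebesgue integrals over $\K$.

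\begin{proposition}
Let $\varphi\in\Phi$ and let $N$ be an $\mathbb M$-valued process. If $\int_\K g\,dN$ and $\varphi(g)\cdot S$ are indistinguishable for each $g\in C(\K)$, then they are so for each $g\in\bB$.
\end{proposition}

\begin{proof}
Suppose that each $g_n$ has this property and $g_n\to g$ boundedly. Then $\int_\K g_n\,dN\to\int_\K g\,dN$ for every $(\omega,t)$ by dominated convergence. By Lemma \ref{estimate}, 3), a subsequence of $(\varphi(g_n)\cdot S)$ converges to $\varphi(g)\cdot S$ locally uniformly in $t$, $P$-a.s. Hence $g$ has the property as well, and (MC) applies.
\end{proof}

\section{An illustrative example}

Let $S=W$ be a Brownian motion and $\K=\{0\}\cup\{1/k:k\in\mathbb N\}$. Put $t_0:=0$, $t_k:=\sum_{j\le k}j^{-2}<2$ and
$$
\varphi_t:=\sum_{k=1}^\infty\delta_{1/k}\,I_{(t_{k-1},t_k]}(t).
$$
Then $a^\varphi\le1$, so that $\varphi\in\Phi$. Let $N$ be \emph{any} weak* process on $C(\K)$ with $N(f)=\varphi(f)\cdot W$ for each $f\in C(\K)$, and fix $t\ge2$. The functions $e_k:=I_{\{1/k\}}$ are continuous, and we have $P$-a.s.\ for all $k$ that
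$$
N_t(e_k)=W_{t_k}-W_{t_{k-1}}=\xi_k/k
$$
with independent standard normal $\xi_k$. The series $\sum_k(|\xi_k|-E[|\xi_1|])/k$ converges $P$-a.s.\ because its partial sums form an $L^2$-bounded martingale. With $c_n:=\sum_{k\le n}1/k\to\infty$, linearity therefore gives
$$
\max_{\sigma\in\{-1,1\}^n}N_t\Big(\frac1{c_n}\sum_{k=1}^n\sigma_ke_k\Big)=\frac1{c_n}\sum_{k=1}^n\frac{|\xi_k|}{k}\longrightarrow E[|\xi_1|]>0\qquad P\text{-a.s.}
$$
The $2^n$ test functions on the left have sup-norm $1/c_n$. Listing them successively for $n=1,2,\dots$ yields a nonrandom sequence $(h_\ell)$ in $C(\K)$ with $\|h_\ell\|_\infty\to0$ and $\limsup_\ell N_t(h_\ell)>0$ $P$-a.s. Thus $N_t(\omega)$ is discontinuous for almost every $\omega$, and no measure or bounded charge can represent it.

\begin{remark}
1) The example shows that unbounded charges must be allowed in Theorem \ref{main}, and that ucp-convergence in its part 2) cannot be improved to almost sure convergence. In particular, pathwise dominated convergence for the charges $\varphi\bullet S_t(\omega)$, which is invoked at the end of the proof of Theorem 4.4 in [CS], is not available in general. The proof of Theorem \ref{main} does not use it.\\
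2) By the Banach--Steinhaus theorem, $N_t(\omega)$ is for almost every $\omega$ not the weak* limit of any sequence of measures. So elementary integrals cannot produce the functionals $N_t(\omega)$ as pathwise limits. They give a linear map into $\cR^0$, after which one still has to select versions, for instance as in Lemma \ref{selection}.
\end{remark}

\end{document}
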